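\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Definable types in valued fields with analytic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

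\begin{abstract}
Cubides Kovacsics and Delon characterized the pairs $K\prec L$ of algebraically closed valued fields in which every type over $K$ realized in $L$ is definable, and Touchard extended their theorem to several classes of henselian fields. We extend it to henselian fields of residue characteristic $0$ with analytic structure. Their condition that the extension be separated has to be replaced by independence from all immediate extensions of $K$, and we show by an example that separatedness is no longer enough. It follows that all types over $\C((t))$, $\R((t))$ and $\C((t^{\R}))$ are definable in the analytic language. Finally, we answer a question of Cubides Kovacsics and Delon by building a $C$-minimal structure, and a weakly o-minimal one, over which all 1-types are definable but some 2-type is not.
\end{abstract}

\maketitle

\section{Introduction}

A type $p(x)$ over a structure $M$ is \emph{definable} if, for each formula $\phi(x,z)$, the tuples $c$ of $M$ with $\phi(x,c)\in p$ form a definable set of $M$. Outside stable theories, which types are definable depends on the model, and one would like an algebraic test. For o-minimal theories, Marker and Steinhorn \cite{MS} reduced the problem to types in one variable. For valued fields the subject goes back to Delon's theorem that all types over $\Q_p$ are definable \cite{De89}. We use the notation of \cite{CD}.

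\begin{definition}
For $M\prec N$, the property $T_n(M,N)$ says that every $n$-tuple of $N$ has a definable type over $M$, and $T_\omega(M,N)$ says this for all $n$. We drop $N$ when the property holds for every elementary extension of $M$.
\end{definition}

Write $vK$ and $K/v$ for the value group and residue field of a valued field $K$. A sequence $y_1,\dots,y_n$ in an extension of $K$ is \emph{separated} over $K$ if $v(\sum k_iy_i)=\min v(k_iy_i)$ for all $k_i\in K$. The extension is \emph{separated} if each of its finite-dimensional $K$-subspaces has a separated basis.

\begin{theorem}[Cubides Kovacsics--Delon, Touchard]\label{known}
Let $K\prec L$ be non-trivially valued fields which are algebraically closed, or henselian of residue characteristic $0$. Then $T_\omega(K,L)$ holds if and only if $K\subseteq L$ is separated and both $T_\omega(vK,vL)$ and $T_\omega(K/v,L/v)$ hold.
\end{theorem}

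The algebraically closed case is \cite[Theorem 1.9]{CD}. Real closed and $p$-adically closed valued fields were treated in \cite{CY}. Touchard \cite{To} proved the statement above, and also covered algebraically maximal Kaplansky fields and unramified fields with perfect residue field. For pairs of separably closed valued fields, see \cite{HH}.

These results rest on expanding the coefficients of a polynomial in a separated basis. The Marker--Steinhorn theorem, by contrast, applies equally to semialgebraic and subanalytic sets. Our aim is a version of Theorem \ref{known} which allows analytic functions. We know of no earlier one. The setting is that of Cluckers, Lipshitz and Robinson \cite{CLR}.

\begin{definition}
Let $E$ be a Noetherian ring, complete and separated with respect to an ideal $I\neq 0$. Let $S_{m,n}=E\langle\xi_1,\dots,\xi_m\rangle[[\rho_1,\dots,\rho_n]]$, where $E\langle\xi\rangle$ is the $I$-adic completion of $E[\xi]$. An \emph{analytic structure} on a valued field with valuation ring $\OO$ and maximal ideal $\mm$ is a system of ring homomorphisms from the $S_{m,n}$ to the rings of functions $\OO^m\times\mm^n\to\OO$. They must send $I$ into $\mm$, send the variables to the coordinate functions, and be compatible with adding variables.
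\end{definition}

For example, any complete rank one extension of $k((t))$ has an analytic structure with $E=k[[t]]$ and $I=(t)$, given by summing the series.

From now on $\Sigma$ is a complete theory of non-trivially valued fields of one of two kinds:
\begin{itemize}
\item \emph{pure}: the fields are as in Theorem \ref{known}, in the language of valued fields;
\item \emph{analytic}: the fields are henselian of residue characteristic $0$ with analytic structure, and the language has a symbol for each series.
\end{itemize}
Let $\U$ be a monster model of $\Sigma$, and let $\cl X$ be the model-theoretic algebraic closure of $X$ in the field $\U$. We call $X$ \emph{closed} if $X=\cl X$. This closure is a pregeometry, and $\dim$ denotes its dimension.

\begin{definition}
A pair $K\prec L$ of models of $\Sigma$ is \emph{free} if $\dim(a/K')=\dim(a/K)$ for every finite tuple $a$ of $L$ and every closed $K'\subseteq\U$ which is an immediate extension of $K$.
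\end{definition}

\begin{theorem}\label{main}
Let $K\prec L$ be models of $\Sigma$. The following are equivalent:
\begin{enumerate}
\item $T_\omega(K,L)$;
\item the pair is free, and both $T_\omega(vK,vL)$ and $T_\omega(K/v,L/v)$ hold.
\end{enumerate}
\end{theorem}

An extension of pure algebraically closed valued fields is separated exactly when it is linearly disjoint from every immediate extension \cite{De88}, that is, when it is free. So Theorem \ref{main} contains the theorem of \cite{CD} in all characteristics. The new case is the analytic one, and there the old criterion is false:

\begin{proposition}\label{notsep}
There are algebraically closed valued fields $K\prec L$ with analytic structure, of residue characteristic $0$, such that $K\subseteq L$ is separated and $vK=vL$, but $T_2(K,L)$ fails.
\end{proposition}

Theorem \ref{main} gives $T_1(K)\Rightarrow T_\omega(K)$ for algebraically closed and for real closed models of $\Sigma$ (Corollary \ref{absolute}). This implication fails for some NIP structures \cite{CS}. Cubides Kovacsics and Delon asked whether it holds for all $C$-minimal structures \cite[Question 1.8]{CD}, and raised the same question for weakly o-minimal theories. Recall that a structure with a $C$-relation is \emph{$C$-minimal} if, in every model of its theory, each definable set in one variable is quantifier-free definable from $C$. Both answers are negative.

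\begin{theorem}\label{cmin}
There is a dense $C$-minimal expansion $M$ of an abelian group such that $T_1(M)$ holds and $T_2(M)$ fails. There is also such an expansion of an ordered abelian group with weakly o-minimal theory.
\end{theorem}

Section 2 proves Theorem \ref{main}. As in \cite{MS}, we add one element at a time. The difficulty lies with pseudo-limits, and we show that over a maximal field they cannot be approached from inside a single definable family. Section 3 contains the counterexamples.

\section{Definable types in analytic valued fields}

A \emph{model} is a small elementary substructure of $\U$, and $M^a$ is the field-theoretic algebraic closure of $M$. Let $\rv\colon\U\to\RV=\U^\times/(1+\mm)\cup\{0\}$ be the leading term map. The letter $\eta$ denotes tuples in $\RV$. A \emph{finite family} is a definable family $F(z)$ of non-empty finite subsets of $\U$, indexed by all tuples $z$ of field elements of a given length. We use the following known results.

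\begin{fact}\label{facts}\
\begin{enumerate}
\item Every formula $\phi(x,\eta)$ is equivalent to one of the form $\psi(\rv\,\tau(x),\eta)$. Here $\tau$ is a tuple of terms built from the field operations and the analytic functions, and $\psi$ is a formula of the structure induced on $\RV$ by the pure valued field. A closed subfield $M$ with $\rv(M)\prec\RV$ is a model.
\item For every formula $\phi(y,z,\eta)$ over $M\subseteq\U$ with $|y|=1$, there is a finite family $F(z)$ over $M$ such that, for any fixed $z$ and $\eta$, the truth of $\phi(y,z,\eta)$ depends only on $(\rv(y-e))_{e\in F(z)}$.
\item $\cl X$ is the relative algebraic closure of the smallest subfield containing $X$ and closed under the analytic functions. This closure has the exchange property.
\item An analytic structure respects substitution of series for the $\xi_i$, and of series in the ideal $(\rho)$ for the $\rho_j$. A field with analytic structure is henselian, and the structure extends uniquely to its algebraic extensions.
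\item For models $K\prec L$, every tuple of $\rv(L)$ has a definable type over $K$ if and only if $T_\omega(vK,vL)$ and $T_\omega(K/v,L/v)$ hold.
\end{enumerate}
\end{fact}

In the pure case, (1)--(3) are standard consequences of quantifier elimination. In the analytic case, (1) and (3) follow from \cite[Theorems 5.5.3 and 6.3.7]{CL} and \cite[Lemma 5.3.5]{CHR}; see also \cite{Ri}. Part (2) is Hensel minimality \cite[Theorem 6.2.1]{CHR}, made uniform by compactness. Part (4) is in \cite[\S2]{CLR} and \cite[\S4.5]{CL}. By (1), part (5) does not involve the analytic structure, and it is proved in \cite[\S2.1]{To}.

We also use two standard properties of a definable type over a model $K$. It has a unique $K$-definable global extension, and it stays definable when algebraic elements are added to a realization.

\begin{definition}
For a subfield $M$ and an element $b$, put
\[
\Lambda(b/M)=\{v(b-d):d\in M\},\qquad B(b/M)=\{y:v(y-b)>\Lambda(b/M)\}.
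\]
We say that $b$ is \emph{limit} over $M$ if $\Lambda(b/M)$ has no maximum. Otherwise, any $d\in M$ giving the maximum is a \emph{best approximation} of $b$. The field $M$ is \emph{maximal} if no extension contains a limit point over it.
\end{definition}

If $b$ is limit over $M$, then $\Lambda(b/M)\subseteq vM$ and every point of $B(b/M)$ is limit over $M$. Finite extensions of maximal fields are maximal, and every extension of a maximal field is separated \cite{Ba}.

\begin{lemma}\label{one}
Let $M$ be closed and $b\notin M$.
\begin{enumerate}
\item All points of $B(b/M)$ have the same type over $M\cup\RV$.
\item If $d$ is a best approximation of $b$, then $\rv(b-d)\notin\rv(M)$ and $B(b/M)=\{y:\rv(y-d)=\rv(b-d)\}$.
\end{enumerate}
Suppose now that $b$ is limit over $M$.
\begin{enumerate}
\setcounter{enumi}{2}
\item Every set definable over $M\cup\RV$ which contains $b$ meets $M$. The extension $M\subseteq\cl{Mb}$ is immediate.
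\item If $M$ is a model, then $\{(y,z)\in M^2:v(b-y)\geq v(z)\}$ is not definable in $M$. In particular $\tp(b/M)$ is not definable.
\item If a field $M'\supseteq M$ is disjoint from $B(b/M)$, then $\Lambda(b/M)$ is cofinal in $\Lambda(b/M')$. So $b$ is limit over $M'$, and $B(b/M')=B(b/M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (2) and (5) follow from the definitions. If $v(y-b)>v(b-e)$, then $\rv(y-e)=\rv(b-e)$. With Fact \ref{facts}(2), this gives (1) and the first assertion of (3).

Let $e\in\cl{Mb}$, say $e\in F(b)$ with $F$ a finite family over $M$. The set $\{y:\rv(e)\in\rv(F(y))\}$ contains $b$, so it contains some $d\in M$. Since $F(d)\subseteq M$, we get $\rv(e)\in\rv(M)$. This proves (3).

If the set in (4) were definable, there would be one finite $D\subseteq M$ such that, for $y\in M$ and $\gamma\in vM$, the condition $v(b-y)\geq\gamma$ depends only on $\gamma$ and $(\rv(y-e))_{e\in D}$. Choose $y,y'\in M$ with $v(b-y')>v(b-y)>v(b-e)$ for all $e\in D$. Then $\gamma=v(b-y')$ gives a contradiction.
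\end{proof}

By Fact \ref{facts}(1), a closed immediate extension of a model is a model. Adjoining limit points repeatedly and using (3), we see that every model has a closed immediate extension which is maximal. This argument is due to Bradley-Williams and Halupczok \cite{BH}.

The next notion is the main tool.

\begin{definition}
Let $K$ be a model. A closed set $A\supseteq K$ is \emph{$K$-complete} if $\cl{Ac}$ contains no limit point over $A$ whenever $c$ is a finite tuple with $\tp(c/A)$ finitely satisfiable in $K$.
\end{definition}

\begin{lemma}\label{approx}
Let $A$ be $K$-complete, $b$ limit over $A$, and $\phi(y,z,\eta)$ a formula over $A$. There is $\lambda\in\Lambda(b/A)$ such that $\phi(b,z,\eta)\leftrightarrow\phi(y,z,\eta)$ for all $z$ in $K$, all $\eta$, and all $y$ with $v(y-b)\geq\lambda$.
\end{lemma}

\begin{proof}
Take $F(z)$ as in Fact \ref{facts}(2). It suffices to find $\lambda\in\Lambda(b/A)$ with $\lambda>v(b-e)$ for all $z$ in $K$ and all $e\in F(z)$. If there is none, the sets
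\[
\{z\in K^{|z|}: v(b-e)\geq\lambda\text{ for some }e\in F(z)\},\qquad\lambda\in\Lambda(b/A),
\]
form a chain of non-empty sets. Let $c$ realize the average type over $Ab$ of an ultrafilter containing them. Then $\tp(c/A)$ is finitely satisfiable in $K$, and the finite set $F(c)\subseteq\cl{Ac}$ meets $B(b/A)$. This contradicts $K$-completeness.
\end{proof}

For non-empty finite sets $Y,Y'$, let $h(Y,Y')$ be the largest $\gamma$, possibly $\infty$, such that each point of either set differs from some point of the other by an element of value at least $\gamma$. The function $h$ satisfies the ultrametric inequality.

\begin{lemma}\label{haus}
Let $K$ be a model, $a$ a finite tuple, $A=\cl{Ka}$, and $\tp(c/A)$ finitely satisfiable in $K$.
\begin{enumerate}
\item Put $C=\cl{Kc}$. Every sequence in $A$ separated over $K$ is separated over $C$. Moreover $vA\cap vC=vK$, and $A/v$ and $C/v$ are linearly disjoint over $K/v$.
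\item Suppose that $b\in\cl{Ac}$ is limit over $A$. There is a finite family $F(x,z)$ over $K$ with $b\in F(a,c)$ such that $\Lambda(b/A)$ and $\{h(F(a,z),F(a,c)):z\in K^{|c|}\}$ are cofinal in each other.
\end{enumerate}
\end{lemma}

\begin{proof}
As $K$ is a model and $C$ is algebraic over $Kc$, the type of $C$ over $A$ is finitely satisfiable in $K$. A failure of any statement in (1) is witnessed by a formula over $A$ satisfied in $C$, hence in $K$, which is absurd.

For (2), choose $F$ so that $F(a,c)$ is the set of conjugates of $b$ over $Kac$. An automorphism fixing $Ka$ preserves $A$. It also fixes $vA$ pointwise, since its orbits in the ordered set $vA$ are finite. So $\Lambda(e/A)=\Lambda(b/A)$ for all $e\in F(a,c)$. Given $\lambda$ in this set, there is therefore a finite $Y\subseteq A$ with $h(F(a,c),Y)\geq\lambda$. By finite satisfiability, $h(F(a,z),Y)\geq\lambda$ for some $z$ in $K$, and then $h(F(a,z),F(a,c))\geq\lambda$. Conversely, for $z$ in $K$ we have $F(a,z)\subseteq A$, so $h(F(a,z),F(a,c))$ is bounded by an element of $\Lambda(b/A)$.
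\end{proof}

From here until Proposition \ref{key}, the theory $\Sigma$ is analytic and all closed sets are non-trivially valued. Let $\V$ be a monster model of the theory of $\U^a$, with its analytic structure, containing $\U^a$. Everything above applies to $\V$, and every closed subset of $\V$ is a model. If $M$ is closed in $\U$, then $M^a$ is closed in $\V$ by Fact \ref{facts}(3) and (4).

\begin{lemma}\label{mean}
Let $N$ be henselian of residue characteristic $0$, let $M$ be relatively algebraically closed in $N$, and let $b\in N$. Then $\Lambda(b/M)$ is cofinal in $\Lambda(b/M^a)$.
\end{lemma}

\begin{proof}
For $e\in M^a$, the mean $d$ of the conjugates of $e$ over $N$ lies in $M$ and satisfies $v(b-d)\geq v(b-e)$.
\end{proof}

For valued fields $M\subseteq N$, let $\rk(N/M)$ be the rational rank of $vN/vM$ plus the transcendence degree of the residue field extension. We call an extension of closed sets \emph{Abhyankar} if $\rk(N/M)=\dim(N/M)<\infty$.

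\begin{lemma}\label{abh}
Let $M\subseteq N$ be closed, in $\U$ or in $\V$.
\begin{enumerate}
\item $\rk(N/M)\leq\dim(N/M)$.
\item If $u\notin M$ is not limit over $M$, then $\cl{Mu}$ is Abhyankar over $M$.
\item If $N$ is Abhyankar over $M$, it contains no limit point over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to show $\rk(\cl{Mu}/M)\leq1$ in $\V$. By Lemma \ref{one} we may assume $\rv(u)\notin\rv(M)$. Let $F$ be a finite family over $M$. The finite set $\rv(F(y))$ is the same for all $y$ with $\rv(y)=\rv(u)$. By Fact \ref{facts}(1), it is thus definable in $\RV$ over $\rv(M)\cup\{\rv(u)\}$. So it lies in the elementary substructure $\rv(M(u)^a)$ of $\RV$. Hence $\rv\cl{Mu}=\rv(M(u)^a)$, which gives the bound.

In (2), a best approximation $d$ of $u$ in $M$ is also one in $M^a$, by Lemma \ref{mean}. So $\rv(u-d)\notin\rv(M^a)$, and the rank is $1$.

In (3), a limit point $b\in N$ would give $\rk(N/M)=\rk(N/\cl{Mb})\leq\dim(N/M)-1$.
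\end{proof}

We next describe $\cl{Mu}$ in $\V$ when $v(u)\notin vM$. The description is a form of the Mittag-Leffler decomposition of \cite{CLR,CL}. We need some uniformity in the parameters, so we give the details.

Fix $u\in\V^\times$. A \emph{presentation} is a tuple $\pi=(G,H,c,s,r)$, where
\[
G=\sum_{j\geq0}G_jX^j,\qquad H=\sum_{j\geq1}H_jX^j
\]
lie in $S_{m,n}[[X]]=S_{m,n+1}$, and the parameters satisfy $c\in\OO^m\times\mm^n$, $su\in\mm$ and $r/u\in\mm$. Its \emph{value} and \emph{coefficients} are
\[
\pi(u)=G(c,su)+H(c,r/u),\qquad \pi_j=G_j(c)s^j\ (j\geq0),\qquad \pi_{-j}=H_j(c)r^j\ (j\geq1).
\]

\begin{lemma}\label{laurent}
Let $M\subseteq\V$ be closed with $v(u)\notin vM$.
\begin{enumerate}
\item For any $G,H$ there is an integer $q$ such that any two presentations $\pi,\pi'$ with these series, and with arbitrary parameters in $\V$, satisfy
\[
v(\pi(u)-\pi'(u))\geq\min_{|j|\leq q}v((\pi_j-\pi'_j)u^j).
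\]
\item If $\pi,\pi'$ are any presentations with parameters in $M$, then
\[
v(\pi(u)-\pi'(u))=\min_{j\in\Z}v((\pi_j-\pi_j')u^j).
\]
\item Let $M\{u\}$ be the smallest field containing $M$ and $u$ and closed under the analytic functions. Its value group is $vM\oplus\Z v(u)$, and every element of its valuation ring is the value of a presentation with parameters in $M$. The field $\cl{Mu}$ is obtained from $M\{u\}$ by adjoining the roots of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S_{m,n}$ is Noetherian, for all large $q$ the elements $G_0,\dots,G_q$ generate the ideal of all the $G_j$. Then $G=\sum_{j\leq q}G_jX^j(1+Xg_j)$ with $g_j\in S_{m,n+1}$, and likewise for $H$. So for all $q$ beyond a bound depending only on $G$ and $H$,
\begin{equation}\label{expansion}
\pi(u)=\sum_{|j|\leq q}\pi_ju^j(1+\epsilon_j),
\end{equation}
where each $\epsilon_j\in\mm$ has the form $su\,g(c,su)$ or $(r/u)\,g(c,r/u)$ for a series $g$.

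Given $\pi$ and $\pi'$, let $s''$ be whichever of $s,s'$ has the smaller value, and write $s=ts''$ and $s'=t's''$ with $t,t'\in\OO$. Treat $t,t'$ as new parameters, and use the series $G(\zeta,\tau X)-G'(\zeta',\tau'X)$, where $\zeta,\zeta',\tau,\tau'$ are the variables for $c,c',t,t'$. Do the same with $r$ and $H$. This gives a presentation with value $\pi(u)-\pi'(u)$ and coefficients $\pi_j-\pi'_j$, whose series depend only on those of $\pi$ and $\pi'$. Applying \eqref{expansion} to it proves (1). It also proves (2), because $vM$ is divisible, so that non-zero monomials over $M$ of different degrees in $u$ have different values.

For (3), let $R$ be the set of elements $G(c,su,r/u)$, where $G\in S_{m,n+2}$ has last variables $X,Y$, and $c,s,r$ are parameters in $M$ as above. Let $R^+$ consist of those for which $G$ can be taken in the ideal $(\rho,X,Y)$. Rescaling as before, finitely many elements of $R$ can be written with the same $c,s,r$. So $R$ is a ring containing $\OO\cap M$, and $R^+\subseteq\mm$ is an ideal of $R$. By Fact \ref{facts}(4), series map $R^m\times(R^+)^n$ into $R$. In particular $1+R^+$ is a group.

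Grouping the monomials $X^iY^j$ according to the sign of $i-j$, we can write
\[
G=G^+(\zeta,XY,X)+Y\,G^-(\zeta,XY,Y).
\]
Since $(su)(r/u)=rs\in\mm\cap M$, every element of $R$ has a presentation with parameters in $M$. As $M$ is algebraically closed, every monomial $du^j$ of positive value with $d\in M$ lies in $R^+$. So by \eqref{expansion}, every element of $R$ has the form $du^j(1+\epsilon)$ with $d\in M$, $j\in\Z$ and $\epsilon\in R^+$.

It follows that the set of all elements of this form is a field, with valuation ring $R$ and maximal ideal $R^+$. It is closed under the analytic functions, so it equals $M\{u\}$. This field is henselian, its value group is $vM\oplus\Z v(u)$, and its residue field $M/v$ is algebraically closed of characteristic $0$. Its algebraic closure is therefore generated by the roots of $u$.
\end{proof}

\begin{proposition}\label{lift}
Let $M\subseteq M'$ be closed in $\V$, and suppose that $M'$ contains no limit point over $M$. Assume that either $v(u)\notin vM'$, or $v(u)=0$ and $u/v\notin M'/v$. Then $\cl{M'u}$ contains no limit point over $\cl{Mu}$.
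\end{proposition}

\begin{proof}
Put $A=\cl{Mu}$. Suppose that $b\in\cl{M'u}$ is limit over $A$, and write $\Lambda=\Lambda(b/A)$.

\smallskip
\emph{Case 1: $v(u)\notin vM'$.} Replacing $u$ by a root, we may assume $b\in M'\{u\}$. Each $e\in A$ can be written $\sum_{i<N}e_iu^{i/N}$ with $e_i\in M\{u\}$. The non-zero elements among $b-e_0$ and $e_iu^{i/N}$ ($i\geq1$) have values in distinct cosets of $vM'\oplus\Z v(u)$, so $v(b-e)\leq v(b-e_0)$. Thus $\Lambda(b/M\{u\})$ is cofinal in $\Lambda$. Dividing $b$ by an element of $M\{u\}$, we may assume $v(b)=0$. Then $b=\pi(u)$ for a presentation $\pi=(G,H,c,s,r)$ with parameters in $M'$.

Let $\beta_j\in M$ be a best approximation of $\pi_j$. For each $\lambda\in\Lambda$ there is a presentation $\pi'$ with parameters in $M$ such that $v(b-\pi'(u))\geq\lambda$. By Lemma \ref{laurent}(2), for all $j$,
\[
v((\pi_j-\beta_j)u^j)\geq v((\pi_j-\pi_j')u^j)\geq\lambda.
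\]
Take $q$ as in Lemma \ref{laurent}(1) and let $\delta=\min_{|j|\leq q}v((\pi_j-\beta_j)u^j)$. Then $\delta>\Lambda$.

Let $Z$ be the set of values of all presentations $\pi'=(G,H,c',s',r')$, with parameters in $\V$, such that $v((\pi'_j-\beta_j)u^j)\geq\delta$ for $|j|\leq q$. This set is definable over $A\cup\RV$ and contains $b$, so it meets $A$ by Lemma \ref{one}(3). But Lemma \ref{laurent}(1) gives $v(y-b)\geq\delta$ for all $y\in Z$, a contradiction.

\smallskip
\emph{Case 2: $v(u)=0$ and $u/v\notin M'/v$.} We use the majority argument familiar from generically stable types. The residue field of $\V$ is a pure algebraically closed field, by Fact \ref{facts}(1). So by Fact \ref{facts}(2), for each formula $\phi(x,w)$ there is an integer $N$ such that every instance has a constant truth value on $\OO$ outside at most $N$ residue classes. For $w$ in $M'$, the exceptional classes lie in $M'/v$, so this constant value is the truth value of $\phi(u,w)$.

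In particular $\tp(u/M')$ is definable over $M$. Hence $\tp(M'/Mu)$ is finitely satisfiable in $M$. So is $\tp(M'/A)$, because all extensions of this type to $A$ are conjugate over $Mu$.

Choose $c$ in $M'$ with $b\in\cl{Ac}$. Lemma \ref{haus}(2) gives a finite family $F$ over $M$ with $b\in F(u,c)$, and for each $\lambda\in\Lambda$ a tuple $z_\lambda$ in $M$ such that $\phi(u;z_\lambda,c,\lambda)$ holds, where
\[
\phi(x;z,z',\gamma)\quad\text{is}\quad h(F(x,z),F(x,z'))\geq\gamma.
\]
Note that $\Lambda\subseteq vA=vM$, by Lemma \ref{abh}(1). Take $N$ as above for $\phi$, and pick $2N+1$ points of $\OO\cap M$ with distinct residues. For each $\lambda$, at least $N+1$ of them satisfy $\phi(x;z_\lambda,c,\lambda)$. So a fixed choice $x_0,\dots,x_N$ of these points does so for cofinally many $\lambda$.

For each $i\leq N$ and each $e\in F(x_i,c)\subseteq M'$, choose a best approximation $e^\circ\in M$. Since $F(x_i,z_\lambda)\subseteq M$, we have $v(e-e^\circ)>\Lambda$. Let $t\in M'$ be one of these differences of least value, and put $Y_i=\{e^\circ:e\in F(x_i,c)\}$. The conditions
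\[
h(F(x_i,z),Y_i)\geq v(t)\qquad(i\leq N)
\]
are satisfied by $c$, hence by some $c'$ in the model $\cl{Mt}$. Then $\phi(x;c',c,v(t))$ holds at points of $N+1$ different residue classes, so it holds at $u$. Therefore $F(u,c')\subseteq\cl{At}$ meets $B(b/A)$, and $\cl{At}$ contains a limit point over $A$.

This is absurd if $t=0$. Otherwise $\rv(t)\notin\rv(M)$, and $u/v$ is transcendental over the residue field of $\cl{Mt}$. So $\rk(\cl{At}/M)=2$, and $\cl{At}$ is Abhyankar over $A$. This contradicts Lemma \ref{abh}(3).
\end{proof}

We now return to $\U$.

\begin{corollary}\label{abhcomplete}
If $K$ is a maximal model and $A$ is Abhyankar over $K$, then $A$ is $K$-complete.
\end{corollary}

\begin{proof}
Let $\tp(c/A)$ be finitely satisfiable in $K$, and put $C=\cl{Kc}$.

First, $C^a$ contains no limit point over $K^a$. Indeed, let $b\in C^a$. Since $K\subseteq C$ is regular, $K_1=C(b)\cap K^a$ is finite over $K$, hence maximal. So $b$ has a best approximation in $K_1$, and by Lemma \ref{mean} it has one in $K^a$.

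Let $n=\dim(A/K)$. Choose $u_1,\dots,u_n\in A$ such that some of them have values rationally independent over $vK$, and the others are units with residues algebraically independent over $K/v$. By Lemma \ref{abh}(1), $A=\cl{Ku_1\dots u_n}$. By Lemma \ref{haus}(1), these values and residues remain independent over $C$.

Let $M_i$ and $M_i'$ be the closures in $\V$ of $Ku_1\dots u_i$ and $Cu_1\dots u_i$. We have $\rk(M_i'/C)\leq i$, and $u_1,\dots,u_i$ already account for this rank. So $u_{i+1}$ satisfies the hypothesis of Proposition \ref{lift} over $M'_i$. By induction, $M_n'$ contains no limit point over $M_n=A^a$. By Lemma \ref{mean}, $\cl{Ac}$ contains none over $A$.
\end{proof}

\begin{lemma}\label{chain}
Let $K$ be a maximal model and $\phi(z,w)$ a formula over $K$. Let $W\subseteq K^{|w|}$ be such that the sets $\phi(K,w)$, $w\in W$, are non-empty and form a chain. Then some tuple $c$ satisfies $\phi(c,w)$ for all $w\in W$, with $\cl{Kc}$ Abhyankar over $K$.
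\end{lemma}

\begin{proof}
We use induction on $|z|$, the case $|z|=0$ being trivial. Write $z=(z',y)$ with $|y|=1$. The induction hypothesis for $\exists y\,\phi$ gives $c'$ such that $A=\cl{Kc'}$ is Abhyankar over $K$ and the sets $\phi(c',\U,w)$, $w\in W$, are non-empty. These sets form a chain, so they have a common point $b$.

If $b$ is not limit over $A$, take $c=(c',b)$ and apply Lemma \ref{abh}(2). If $b$ is limit over $A$, then Corollary \ref{abhcomplete} and Lemma \ref{approx} give $d\in A$ with $\phi(c',d,w)\leftrightarrow\phi(c',b,w)$ for all $w$ in $K$. Take $c=(c',d)$.
\end{proof}

From here on, $\Sigma$ may again be of either kind.

\begin{proposition}\label{key}
If $K$ is a maximal model and $a$ is a finite tuple with $\tp(a/K)$ definable, then $A=\cl{Ka}$ is $K$-complete.
\end{proposition}

\begin{proof}
Suppose that $\tp(c/A)$ is finitely satisfiable in $K$ and that $b\in\cl{Ac}$ is limit over $A$.

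In the pure case we argue as in \cite[Chapter 12]{HHM}. Put $C=\cl{Kc}$. Each finite-dimensional $K$-subspace of $A(b)$ has a separated basis. Whether a sequence is separated depends only on its image in $\RV$, and $\rv(A(b))=\rv(A)$. So by Lemma \ref{haus}(1) the basis stays separated over $C$. Hence $A(b)$ and $C$ are linearly disjoint over $K$, and $b$ is transcendental over $AC$, a contradiction.

In the analytic case, take $F$ as in Lemma \ref{haus}(2) and write $h(z)=h(F(a,z),F(a,c))$. For each $z_1$ in $K$, choose $z_2$ in $K$ with $h(z_2)>h(z_1)$. By the ultrametric inequality, the condition $h(z)\geq h(z_1)$ is equivalent, for all $z$ in $\U$, to the formula
\[
\theta(a,z,z_1,z_2):\qquad h(F(a,z),F(a,z_2))\geq h(F(a,z_1),F(a,z_2)).
\]
Since $\tp(a/K)$ is definable, $\theta(a,z,z_1,z_2)$ agrees on $K$ with a formula $\phi(z,z_1,z_2)$ over $K$. For the chosen pairs, the sets $\phi(K,z_1,z_2)$ are non-empty and form a chain. Let $c'$ be given by Lemma \ref{chain}. After conjugating it over $K$, we may assume that $\tp(c'/A)$ is finitely satisfiable in $K$.

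Then $c'$ satisfies every $\theta(a,z,z_1,z_2)$, because this formula agrees with $\phi(z,z_1,z_2)$ on $K$. So $h(c')>\Lambda(b/A)$, and $F(a,c')\subseteq\cl{Ac'}$ meets $B(b/A)$. On the other hand, Lemma \ref{haus}(1) gives
\[
\rk(\cl{Ac'}/A)\geq\rk(\cl{Kc'}/K)=\dim(c'/K)\geq\dim(c'/A).
\]
So $\cl{Ac'}$ is Abhyankar over $A$, contradicting Lemma \ref{abh}(3).
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
$(2)\Rightarrow(1)$. We show by induction on the length of a tuple $a$ of $L$ that $\tp(a,\eta/K)$ is definable for every $\eta$ in $\rv(L)$. For the empty tuple this is Fact \ref{facts}(5). Assume it for $a$. It then holds for every tuple of $A=\cl{Ka}$. Let $b\in L\setminus A$, and let $\phi(a,y,\eta,z)$ be a formula with $\eta$ in $\rv(L)$. We must show that $\phi(a,b,\eta,K)$ is definable in $K$.

Suppose first that $b$ has a best approximation $d\in A$, and put $\eta'=\rv(b-d)$. By Lemma \ref{one}, for $z$ in $K$ the formula $\phi(a,b,\eta,z)$ is equivalent to
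\[
\forall y\,(\rv(y-d)=\eta'\to\phi(a,y,\eta,z)).
\]
We conclude by the definability of $\tp(a,d,\eta,\eta'/K)$.

Suppose now that $b$ is limit over $A$. Let $K'$ be a maximal model which is an immediate extension of $K$. After conjugating $K'$ over $K$, we may assume that $\tp(a/K')$ is the definable extension of $\tp(a/K)$. Put $A'=\cl{K'a}$.

\begin{claim}
$A'$ is disjoint from $B(b/A)$.
\end{claim}

Otherwise, by Lemma \ref{one}(1), an automorphism $\sigma$ fixing $A$ sends a point of $A'$ to $b$. Then $b\in\cl{\sigma(K')a}$, and
\[
\dim(ab/\sigma(K'))\leq\dim(a/K)<\dim(ab/K).
\]
This contradicts freeness and proves the claim.

By Lemma \ref{one}(5), $b$ is limit over $A'$ and $\Lambda(b/A)$ is cofinal in $\Lambda(b/A')$. By Proposition \ref{key}, $A'$ is $K'$-complete. So Lemma \ref{approx} gives $d\in A$ with $\phi(a,b,\eta,K)=\phi(a,d,\eta,K)$, and this set is definable by induction.

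\smallskip
$(1)\Rightarrow(2)$. The conditions on the value groups and residue fields follow from Fact \ref{facts}(5). Let $p$ be the $K$-definable global extension of $\tp(L/K)$. Let $K'$ be a closed immediate extension of $K$, and let $e_1,\dots,e_m\in K'$ be independent over $K$. By symmetry of independence, it suffices to show that they are independent over $L$.

Put $M_i=\cl{Ke_1\dots e_i}$. This is a model, and $e_{i+1}$ is limit over it. We show that if $L\models p|M_i$, then $e_{i+1}\notin\cl{M_iL}$ and $L\models p|M_{i+1}$.

Every element of $\cl{M_iL}$ has a definable type over $M_i$. By Lemma \ref{one}(4), $\cl{M_iL}$ is therefore disjoint from $B(e_{i+1}/M_i)$. In particular it does not contain $e_{i+1}$. All realizations of $\tp(e_{i+1}/M_i)$ lie in $B(e_{i+1}/M_i)$, so by Lemma \ref{one}(5) and (1) they have the same type over $M_iL$. Equivalently, $\tp(L/M_i)$ has only one extension to $M_ie_{i+1}$, which must be $p|M_ie_{i+1}$. Automorphisms fixing $M_ie_{i+1}$ preserve both $p$ and $M_{i+1}$, so $L\models p|M_{i+1}$.
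\end{proof}

\section{Counterexamples}

The example for Proposition \ref{notsep} is a non-linear variant of the one in \cite[\S3]{CD}. We take a generic point of an analytic curve whose parameters lie in an immediate extension. The family of curves will be too general to fit into a linear system. To prove this we count derivatives, as in the classical argument of Hilbert and Ostrowski on superpositions \cite{Os}. For another way in which analytic structure escapes linear algebra, see \cite{HHM2}.

\begin{proof}[Proof of Proposition \ref{notsep}]
Take $E=\C[[t]]$ and $I=(t)$. For an algebraically closed field $k\supseteq\C$, let $P(k)=\bigcup_qk((t^{1/q}))$, with its natural analytic structure. Let $u$ and $z_{i,n}$ ($i=1,2$ and $n\geq1$) be algebraically independent over $\C$. Put
\[
k_0=\C(z_{i,n}:i,n)^a,\qquad l=k_0(u)^a,\qquad K'=P(k_0),\qquad K=\bigcup_kP(k),
\]
where $k$ ranges over the algebraically closed subfields of $k_0$ of finite transcendence degree over $\C$. Then $K\prec K'\prec P(l)$, and $K'$ is an immediate extension of $K$.

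Choose $f\in\C[[X_0,X_1,X_2]]$ with coefficients algebraically independent over $\Q$, and set
\[
z_i=\sum_{n\geq1}z_{i,n}t^n,\qquad a=tu,\qquad b=f(a,z_1,z_2),\qquad L=\cl{Kab}.
\]
Clearly $vK=vL=\Q$.

Call a derivation of $P(l)$ \emph{analytic} if it vanishes on $E$ and obeys the chain rule for all series in the $S_{m,n}$. Analytic derivations are stable under $P(l)$-linear combinations and commutators, and their kernels are closed. Given $k$ as above, choose $n$ so large that
\[
\partial_0=t^{-1}\frac{\partial}{\partial u},\qquad \partial_i=t^{-n}\frac{\partial}{\partial z_{i,n}}\quad(i=1,2),
\]
acting on coefficients, vanish on $P(k)$. These derivations commute and are dual to $(a,z_1,z_2)$. They are continuous, hence analytic, and $\partial_0$ vanishes on $K'$. The residue of $\partial^\nu b$ is $\nu!$ times a coefficient of $f$. So the elements $\partial^\nu b$, $\nu\in\mathbb N^3$, are algebraically independent over $\Q$.

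In particular $\partial_1b\neq0$, so $b\notin\cl{P(k)a}$. As $k$ is arbitrary, $\dim(ab/K)=2$. But $b\in\cl{K'a}$, so the pair $K\prec L$ is not free. By Theorem \ref{main}, $T_\omega(K,L)$ fails. Since $L=\cl{Kab}$, the type $\tp(ab/K)$ is not definable. It remains to see that the extension is separated.

\begin{claim}\label{ld}
$L$ and $K'$ are linearly disjoint over $K$.
\end{claim}

Suppose that $c\cdot w=0$, where $c\in(K')^N$ is non-zero and the entries of $w\in L^N$ are linearly independent over $K$. Choose $k$ so that these entries lie in $L_0=\cl{P(k)ab}$, and take $\partial_0,\partial_1,\partial_2$ as above. The analytic derivations
\[
D_b=(\partial_1b)^{-1}\partial_1,\qquad D_a=\partial_0-(\partial_0b)D_b
\]
vanish on $P(k)$ and are dual to $(a,b)$. So they preserve $L_0$ and commute on it, and on $L_0$ we have
\begin{equation}\label{rule}
\partial_0=D_a+(\partial_0b)D_b,\qquad\partial_i=(\partial_ib)D_b\quad(i=1,2).
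\end{equation}
Their common kernel in $L_0$ is $P(k)$. Indeed, by exchange, any $y\in L_0\setminus P(k)$ generates $L_0$ over $P(k)$ together with one of $a,b$. If $D_ay=D_by=0$, then $D_b$ or $D_a$ would vanish on $L_0$.

By the Wronskian criterion \cite[Chapter II, Theorem 1]{Ko}, the vectors $D_a^iD_b^jw$ span $L_0^N$. If $c\cdot D_b^jw=0$ for all $j$, then applying $\partial_0$ repeatedly gives $c\cdot D_a^iD_b^jw=0$ for all $i,j$, which is impossible. Replacing $w$ by a suitable $D_b^jw$, we may thus assume that $c\cdot w=0$ and $c\cdot D_bw\neq0$. Differentiating the first equation gives
\[
\partial_0b=-\frac{c\cdot D_aw}{c\cdot D_bw},\qquad\partial_ib=-\frac{(\partial_ic)\cdot w}{c\cdot D_bw}\quad(i=1,2).
\]
Let $\Omega_m$ be the field generated over $\Q$ by the entries of $\partial_1^i\partial_2^jc$ and $D_a^iD_b^jw$ for $i+j\leq m$. The three elements $\partial_ib$ lie in $\Omega_1$. So by \eqref{rule}, each $\partial_i$ maps $\Omega_m$ into $\Omega_{m+1}$ for $m\geq1$. Hence $\partial^\nu b\in\Omega_m$ whenever $1\leq|\nu|\leq m$. Comparing transcendence degrees,
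\[
\binom{m+3}{3}-1\leq2N\binom{m+2}{2}.
\]
This is false for large $m$, and the claim follows.

Let $w_1,\dots,w_N$ be a basis of a finite-dimensional $K$-subspace of $L$, and choose $q$ with all $w_j\in l((t^{1/q}))$. By Claim \ref{ld}, the $w_j$ are linearly independent over the maximal field $k_0((t^{1/q}))$. Their span over this field has a separated basis $y_i=\sum_jc_{ij}w_j$, $i\leq N$, which we scale so that $v(y_i)=0$. The residues of the $y_i$ are then linearly independent over $k_0=K/v$. Truncating the series $c_{ij}$ far enough puts them in $K$ without changing these residues. This gives a separated basis of the given subspace.
\end{proof}

For Theorem \ref{cmin} we use the quotient $K/\OO$ of a valued field whose completion is maximal. One element of the quotient cannot detect that $K$ is incomplete, but the ratio of two large elements can.

\begin{proof}[Proof of Theorem \ref{cmin}]
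Let $k$ be $\C$ or $\R$, and let $\widehat K=k((t^\R))$, a maximal field of cardinality $2^{\aleph_0}$. It has $2^{\aleph_0}$ balls of finite radius, each of cardinality $2^{\aleph_0}$. Fix a transcendental $\theta$ in its valuation ring. By transfinite induction, choose a point in each such ball so that these points and $\theta$ are algebraically independent over $\Q$. Let $K$ be the relative algebraic closure in $\widehat K$ of the field generated by the chosen points. Then $K$ is dense in $\widehat K$ and $\theta\notin K$. As pure valued fields, algebraically closed or real closed, we have $K\prec\widehat K\prec\U$.

Let $M$ be the image of $K$ in the $\OO$-module $\U/\OO$. By density it is also the image of $\widehat K$. Give $M$ a predicate for each subset of each $M^n$ whose preimage in $K^n$ is definable with parameters. Every definable set of $M$ is then one of these, and $\U/\OO$ is a saturated elementary extension of $M$.

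\smallskip
\emph{Minimality.} If $k=\R$, then $\U$ has weakly o-minimal theory \cite{Di} and $\OO$ is a convex subgroup. So $M$ is an ordered group with weakly o-minimal theory.

If $k=\C$, put $\bar v(x+\OO)=v(x)$ for $x\notin\OO$ and $\bar v(0)=\infty$. Define $C(x,y,z)$ by $\bar v(x-y)<\bar v(y-z)$. This $C$-relation is dense, since there is no largest negative value. A definable subset of $\U/\OO$ lifts to an $\OO$-invariant Boolean combination of balls. Each of these balls is either contained in one coset of $\OO$ or is a union of cosets. Replacing those of the first kind by $\emptyset$ changes the set on finitely many cosets only. The image of each remaining ball is the whole set, or is defined by $\neg C(x,d,d')$ or by $C(d',x,d)$ for suitable $d,d'$. Single points are defined by $\neg C(x,d,d)$. So $\U/\OO$, and hence every model of the theory of $M$, satisfies the condition for $C$-minimality.

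\smallskip
\emph{$T_1(M)$ holds.} Let $x\in\U\setminus K$. If $x$ is limit over $K$, then $B(x/K)$ contains some $y\in\widehat K$, by maximality. By density, $\Lambda(x/K)=\Lambda(y/K)$ contains positive elements, so $x+\OO\in M$. Otherwise $x$ has a best approximation $d\in K$. All types over the field $k$ and over the ordered group $\R$ are definable \cite{MS}, so $\rv(x-d)$ has a definable type over $K$, by Fact \ref{facts}(5). By Lemma \ref{one}(1) and (2), so does $x$. Hence $\tp(x+\OO/M)$ is definable.

\smallskip
\emph{$T_2(M)$ fails.} Choose $u\in\U$ with $v(u)<\R$, and consider the relation on $\U/\OO$ given by
\[
\phi(x_1,x_2,y_1,y_2):\qquad\exists\mu\in\OO\ (\mu x_1=x_2\wedge\mu y_1=y_2).
\]
We have $\mu u-\theta u\in\OO$ exactly when $v(\mu-\theta)\geq-v(u)$, and any such $\mu$ acts on $M$ as $\theta$ does. So $\phi(u+\OO,\theta u+\OO,y_1,y_2)$ cuts out in $M^2$ the graph of multiplication by $\theta$.

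If this graph were definable in $M$, then
\[
\{(\mu,y)\in(\OO\cap K)\times K:v((\theta-\mu)y)\geq0\}
\]
would be definable in $K$. Since $v(\theta-\mu)=v(\mu)$ for $\mu\notin\OO$, so would be $\{(\mu,z)\in K^2:v(\theta-\mu)\geq v(z)\}$. But $\theta$ is limit over $K$, and this contradicts Lemma \ref{one}(4).
\end{proof}

For the fields themselves, the analytic structure creates no such obstruction.

\begin{corollary}\label{absolute}
Let $K$ be a model of $\Sigma$. Then $T_\omega(K)$ holds if and only if $K$ is maximal and $T_\omega(vK)$ and $T_\omega(K/v)$ hold. If $K$ is algebraically closed or real closed, then $T_1(K)$ implies $T_\omega(K)$. In particular, for $k=\C$ or $\R$ and $E=k[[t]]$, all types over $k((t))$ and over $k((t^\R))$ are definable in the analytic language.
\end{corollary}

\begin{proof}
If $K$ is maximal, every pair $K\prec L$ is free. If $K$ is not maximal, $T_1(K)$ fails by Lemma \ref{one}(4). So the equivalence follows from Theorem \ref{main}. In the algebraically closed and real closed cases, $vK$ is o-minimal and $K/v$ is stable or o-minimal. The property $T_1(K)$ passes to both, and then gives $T_\omega$ for them by stability or by \cite{MS}. For the examples, recall that all types over the ordered groups $\Z$ and $\R$ and over the fields $\C$ and $\R$ are definable.
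\end{proof}

We have not proved the analytic case of Theorem \ref{main} in positive residue characteristic, where the proofs of Lemmas \ref{mean} and \ref{laurent}(3) break down. We also do not know whether $T_1(K)$ implies $T_\omega(K)$ for every $C$-minimal expansion of a valued field.

\end{document}
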